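\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\eorb}{e_{\mathrm{orb}}}
\newcommand{\etop}{e_{\mathrm{top}}}
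\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Rational Distance Sets over Function Fields]
{The Erd\H{o}s--Ulam Problem over Complex Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s asked how many points in the plane, no three on a line and no four
on a circle, can have rational mutual distances, and Ulam asked whether a set
with rational distances can be dense. We settle the analogues of the
boundedness and density questions over the function field of any complex
curve, unconditionally. Over $\C(t)$, a non-constant set in general position
with rational distances has at most $10^4$ points; in genus $g\ge2$ it has
$O(g^6)$ points. Consequently, for $N>10^4$ the variety of $N$-point solutions
of Erd\H{o}s's problem contains no rational or elliptic curve and receives no
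non-constant rational map from an abelian variety.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A subset of $\R^2$ is a \emph{rational distance set} if all distances between
its points are rational. After Anning and Erd\H{o}s~\cite{AE} had shown that
an infinite set with integer distances is collinear, Ulam asked whether a
rational distance set can be dense. Erd\H{o}s asked how large it can be if it
is in \emph{general position}, that is, with no three points on a line and no
four on a circle. Parametric families of such sets with six points are known,
and Kreisel and Kurz~\cite{KK} found examples with seven.

Solymosi and de Zeeuw~\cite{SZ} proved that lines and circles are the only
irreducible curves containing infinite rational distance sets.
Shaffaf~\cite{Sh} and Tao~\cite{Tao} deduced a negative answer to Ulam's
question from the Bombieri--Lang conjecture, and Pasten~\cite{Pa} deduced it
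from a form of the $abc$ conjecture. Ascher, Braune and Turchet~\cite{ABT}
showed that Lang's conjecture implies a uniform, though not explicit, bound
for sets in general position. The recent preprint~\cite{E212} treats Ulam's
problem over finitely generated subfields of $\R$, drawing on newly announced
height inequalities, and records the consequences of~\cite{ABT}. For integer
distances, see~\cite{GIP}.

These results concern rational points over a fixed finitely generated field.
They leave open the geometric form of the problem: \emph{are there parametric
solutions with arbitrarily many points, if arbitrary complex coefficients are
allowed?} We are not aware of any earlier bound for this problem.

To be precise, let $B$ be a smooth connected projective complex curve of genus
$g$, let $\K=\C(B)$, and let $\overline\K$ be an algebraic closure. We call
$S\subseteq\overline\K^2$ a \emph{$\K$-distance set} if for any two distinct
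points $P=(x,y)$ and $P'=(x',y')$ of $S$ we have
$$
(x-x')^2+(y-y')^2=d(P,P')^2\qquad\text{with}\quad d(P,P')\in\K^*.
$$
As in the real case, the coordinates need not lie in the ground field. In the
isotropic coordinates $z=x+\sqrt{-1}\,y$ and $w=x-\sqrt{-1}\,y$, the left-hand
side is $(z-z')(w-w')$. Lines and circles are the curves $azw+bz+cw+d=0$, with
$a=0$ and $a\ne0$ respectively. A \emph{similarity} is a map
$(z,w)\mapsto(az+b,cw+d)$ over $\overline\K$ with $ac\ne0$, and $S$ is
\emph{constant} if some similarity maps it into $\C^2$.

Constant sets have to be excluded, because every complex number is a square.
Some condition on lines and circles is needed as well, as the set
$\K\times\{0\}$ shows.

We write $U=O(V)$ or $U\ll V$ if $|U|\le cV$ for an absolute constant $c$.
All such constants in this paper are effectively computable.

\subsection{Our results and methods}
We show that every non-constant $\K$-distance set $S$ in general position
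satisfies
\begin{equation}
\label{eq:intro}
|S|\le10^4\quad\text{if } g\le1,
\qquad\text{and}\qquad
|S|\ll g^6\quad\text{if } g\ge2;
\end{equation}
see Theorems~\ref{thm:small} and~\ref{thm:genus}. It follows that any
non-constant $\K$-distance set lies on a number of lines and circles bounded
in terms of $g$, so it is never Zariski dense (Corollary~\ref{cor:Ulam}).

We also prove that if $S$ is in general position, $|S|>10^4$ and $g\ge1$, then
$$
\deg\frac{d(P,Q)}{d(P,R)}\le10^5(g-1)
$$
for all distinct $P,Q,R\in S$. Thus for $N>10^4$ the variety of $N$-point
solutions is algebraically hyperbolic, and no one-parameter family yields
infinitely many solutions over any number field
(Corollary~\ref{cor:families}). Our method does not bound the size of an
individual rational distance set in $\R^2$, and we have not optimised the
constants.

The $z$-coordinates and the $w$-coordinates of $S$ give two arrangements of
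sections of ruled surfaces. Since the squared distances are squares, an
intersection in one arrangement is either a tangency or is repeated in the
other. We show that these two possibilities together cannot account for all
the intersections.

Section~\ref{sec:prel} sets up the combinatorics of the intersections. In
Section~\ref{sec:tang} we show that tangencies are scarce. This is a
many-point substitute for the polynomial $ABC$ theorem~\cite{Ma,St}, and we
derive it from Langer's orbifold Miyaoka--Yau inequality~\cite{La}.
Inequalities of this type have been applied to heights by Vojta~\cite{Vo}, to
arrangements of sections by Urz\'ua~\cite{Ur}, and to tangencies of conics by
Miyaoka~\cite{Mi} and by Dimca, Janasz and Pokora~\cite{DJP}. Here we have to
allow arbitrary multiplicities and arbitrarily nested contacts. In
Section~\ref{sec:common} we show that repeated intersections are scarce, using
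an interpolation determinant in the manner of Bombieri and Pila~\cite{BP} and
Heath-Brown~\cite{HB}. The two estimates are combined in
Section~\ref{sec:size}.

\section{Preliminaries}
\label{sec:prel}

Let $Y$ be a smooth projective complex surface and $D$ a $\Q$-divisor on $Y$
with coefficients in $[0,1]$. Langer~\cite[Section~3]{La} attaches to each
point $x\in Y$ a local orbifold Euler number $e(x)$. It depends only on the
analytic germ of $(Y,D)$ at $x$, and it equals $1-\mult_xD$ unless $x$ is a
singular point of the support of $D$. The global number is its integral with
respect to the topological Euler characteristic:
$$
\eorb(Y,D)=\sum_c c\cdot\etop\bigl(\{x\in Y: e(x)=c\}\bigr).
$$
The following is~\cite[Theorem~0.1]{La}.

\begin{lemma}
\label{lem:Langer}
If $(Y,D)$ is log canonical and a positive multiple of $K_Y+D$ is linearly
equivalent to an effective divisor, then $(K_Y+D)^2\le3\eorb(Y,D)$.
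\end{lemma}

We need three local facts.

\begin{lemma}
\label{lem:local}
Let $x\in Y$.
\begin{enumerate}
\item If $(Y,D)$ is log canonical at $x$, then
$e(x)\le(1-\frac12\mult_xD)^2$.
\item If near $x$ the divisor $D$ consists of two smooth branches tangent at
$x$, each with coefficient $1/4$, then $e(x)=1/2$.
\item Suppose that near $x$ the divisor $D$ consists of a smooth curve $E$
through $x$ with coefficient $1$, and at most four smooth branches transversal
to $E$, each with coefficient $1/4$. Then $(Y,D)$ is log canonical at $x$, and
$e(x)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is~\cite[(0.2.3)]{La}. For the other parts we
use~\cite[Lemma~7.1]{La}: if $f:(Y',x')\to(Y,x)$ is a finite map of germs and
$K_{Y'}+D'=f^*(K_Y+D)$, where $D'$ also has coefficients in $[0,1]$, then
$e(x')=e(x)\deg f$.

By~\cite[Theorem~8.3]{La}, three concurrent lines with coefficients
$a_1,a_2,a_3$ satisfying $a_3\ge a_1+a_2$ have local number
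$(1-a_1-a_2)(1-a_3)$. So for $\ell\ge2$ the lines $v=0$, $v=u$, $u=0$ with
coefficients $1/4$, $1/4$, $1-1/\ell$ have local number $1/(2\ell)$. Pulling
back by $u=s^\ell$ gives the curve $v(v-s^\ell)=0$ with coefficient $1/4$.
This proves (2).

In (3), log canonicity follows from inversion of
adjunction~\cite[Theorem~5.50]{KM}, since $D-E$ meets $E$ at $x$ with
multiplicity at most $1$. The cyclic cover of degree $j$ branched along $E$
produces a germ of the same kind. Hence $je(x)\le1$ for all $j\ge1$, by (1).
\end{proof}

From here until the end of Section~\ref{sec:common}, $\Gamma$ is a smooth
connected projective complex curve of genus $g(\Gamma)\ge1$, and
$$
\LL=\C(\Gamma),\qquad \chi=2g(\Gamma)-2\ge0,\qquad n=2m\ge8 .
$$
A \emph{configuration} is a tuple $\bz=(z_1,\ldots,z_n)$ of distinct points of
$\PP^1(\LL)$. A \emph{model} of $\bz$ is a $\PP^1$-bundle $X\to\Gamma$ whose
generic fibre is identified with $\PP^1_\LL$. The points $z_i$ extend to
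sections $\sigma_i$ of $X$. We denote by $e_{ij}(p)$ the intersection
multiplicity of $\sigma_i$ and $\sigma_j$ over $p\in\Gamma$.

For each $p$ and each integer $s\ge1$, the condition $e_{ij}(p)\ge s$ defines
an equivalence relation on $\{1,\ldots,n\}$. A class $C$ with at least two
elements is a \emph{cluster} at $p$. We use the following notation:
\begin{itemize}
\item $k=k(C)$: the number of elements of $C$;
\item $\ell=\ell(C)$: the number of $s$ for which $C$ is a class;
\item $\eps=\eps(C)\in\{0,1\}$: the residue of $\ell$ modulo $2$.
\end{itemize}
The cluster is \emph{odd} if $\eps=1$. The clusters at $p$ form a
\emph{laminar} family, meaning that any two are nested or disjoint, and
\begin{equation}
\label{eq:eij}
e_{ij}(p)=\sum_{C\ni i,j}\ell(C).
\end{equation}
Geometrically, a cluster is a chain of $\ell$ consecutive points, in $X$ or
infinitely near, each lying on exactly the $k$ sections indexed by $C$.

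We call a model \emph{balanced} if every cluster $C$ satisfies either $k<m$,
or $k=m$ and $1\notin C$.

\begin{lemma}
\label{lem:balanced}
Every configuration has a balanced model.
\end{lemma}

\begin{proof}
Choose a model which minimises $\sum_{i<j}\sigma_i\cdot\sigma_j$ and, subject
to this, minimises $\sum_{j\ne1}\sigma_1\cdot\sigma_j$. Let $A$ index the
sections through a point $x$ over $p$. The elementary transformation at $x$
lowers $e_{ij}(p)$ by one if $i,j\in A$, raises it by one if $i,j\notin A$,
and changes nothing else. It would lower the first sum if $|A|>m$. It would
preserve the first sum and lower the second if $|A|=m$ and $1\in A$. Every
cluster is contained in such a set $A$, so the model is balanced.
\end{proof}

All models below are balanced. We write $\sum_\bz$ for a sum over all
$p\in\Gamma$ and all clusters of $\bz$ at $p$. Put
$$
h_i=\tfrac12\sigma_i^2,\qquad H=\sum_{i=1}^nh_i,\qquad
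\theta=\theta(k)=\frac{k(k-1)}{n-1}.
$$
The difference of two sections is numerically a multiple of a fibre, so it has
square zero. Using this and then~\eqref{eq:eij}, we get
\begin{equation}
\label{eq:H}
\sigma_i\cdot\sigma_j=h_i+h_j\qquad\text{and}\qquad 2H=\sum_\bz\ell\theta .
\end{equation}
For a second configuration $\bw$ we write $e'_{ij}$, $h_i'$ and $H'$.

For distinct indices $a,b,c,d$, consider the cross-ratio
$$
\lambda_\bz=\frac{(z_a-z_b)(z_c-z_d)}{(z_a-z_d)(z_c-z_b)}.
$$
Computing it in a local trivialisation of $X$, we see that
\begin{equation}
\label{eq:cross}
\ord_p\lambda_\bz=e_{ab}+e_{cd}-e_{ad}-e_{cb}
=\sum_C\ell(C)\bigl(1_C(a)-1_C(c)\bigr)\bigl(1_C(b)-1_C(d)\bigr),
\end{equation}
where $C$ runs over the clusters at $p$. In particular,
\begin{equation}
\label{eq:deg}
\deg\lambda_\bz\le\sum_\bz\ell\le\frac12\sum_\bz\ell k .
\end{equation}

\begin{lemma}
\label{lem:parity}
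If $\ord_p\lambda_\bz\equiv\ord_p\lambda_\bw\pmod2$ for all quadruples of
indices, then $\bz$ and $\bw$ have the same odd clusters at $p$. In
particular, if every $\ord_p\lambda_\bz$ is even, then $\bz$ has no odd
cluster at $p$.
\end{lemma}

\begin{proof}
We first recall the uniqueness of the tree of a cograph~\cite{CLS}. Let $V$ be
a finite set with $|V|\ge2$, and let $\cF$ be a laminar family of proper
subsets of $V$, each of size at least two. Let $G(\cF)$ be the graph on $V$ in
which two vertices are adjacent if an odd number of members of $\cF$ contain
both. This graph is disconnected. On a maximal member of $\cF$ it induces the
complement of a graph of the same kind, and the complement of a disconnected
graph is connected. So the maximal members of $\cF$ are the components of
$G(\cF)$ with at least two vertices. By induction, $G(\cF)$ determines $\cF$.

Now take $V=\{2,\ldots,n\}$. For a cluster $C$, let $C^*$ be whichever of $C$
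and its complement does not contain $1$. The set $C^*$ determines $C$, because
the model is balanced. As $C$ runs over the odd clusters of $\bz$ at $p$, the
sets $C^*$ form a family $\cF_\bz$ as above. By~\eqref{eq:eij},
$$
u_{ij}:=e_{ij}-e_{1i}-e_{1j}=\sum_{C^*\ni i,j}\ell(C)-\sum_{C\ni1}\ell(C)
$$
for distinct $i,j\in V$. Define $u'_{ij}$ in the same way for $\bw$.
By~\eqref{eq:cross}, $u_{ij}-u_{ij'}$ is the order of a cross-ratio, so the
hypothesis shows that the parity of $u_{ij}+u'_{ij}$ does not depend on $i,j$.
Hence $G(\cF_\bz)$ and $G(\cF_\bw)$ are equal or complementary. Both are
disconnected, so they are equal, and $\cF_\bz=\cF_\bw$. For the last
assertion, take $\bw$ constant.
\end{proof}

We also need a local divisibility estimate for determinants.

\begin{lemma}
\label{lem:det}
Let $\cO$ be a discrete valuation ring and let $(Z_i,W_i)\in\cO^2$ for $i$ in
a finite set $T$. Let $\cF$ be a laminar family of subsets of $T$, whose
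members carry integers $\ell(C)\ge1$ and $\eps(C)\in\{0,1\}$. Suppose that for
$i\ne j$,
$$
\ord(Z_i-Z_j)\ge\sum_{C\ni i,j}\ell(C)\qquad\text{and}\qquad
\ord(W_i-W_j)\ge\sum_{C\ni i,j}\eps(C).
$$
Then for any polynomials $f_j\in\cO[Z]+\cO[Z]W$, $j\in T$, we have
$$
\ord\det\bigl(f_j(Z_i,W_i)\bigr)\ge
\sum_{C\in\cF}\Bigl(\ell(C)\fl{(|C|-1)^2/4}+\eps(C)\fl{|C|/2}\Bigr).
$$
\end{lemma}

\begin{proof}
We use induction on $|\cF|$, the empty case being trivial. Laplace expansion
along the blocks of rows given by the maximal members of $\cF$ reduces us to
the case $T\in\cF$. Put $k=|T|$, $\ell=\ell(T)$ and $\eps=\eps(T)$. Fix
$i_0\in T$ and a uniformiser $\pi$, and substitute
$$
Z=Z_{i_0}+\pi^\ell\widetilde Z,\qquad W=W_{i_0}+\pi^\eps\widetilde W .
$$
The points $(\widetilde Z_i,\widetilde W_i)$ satisfy the hypothesis for
$\cF\setminus\{T\}$. By multilinearity, our determinant is an $\cO$-linear
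combination of determinants formed from $k$ distinct monomials
$\pi^{a\ell+b\eps}\widetilde Z^a\widetilde W^b$, with $a\ge0$ and
$b\in\{0,1\}$. The $k$ smallest exponents are the first $k$ terms of
$0,\eps,\ell,\ell+\eps,2\ell,\ldots$, and their sum is
$\ell\fl{(k-1)^2/4}+\eps\fl{k/2}$. The induction hypothesis gives the rest.
\end{proof}

\section{The Number of Tangencies}
\label{sec:tang}

Define $\alpha(k)$ and $\beta(k)$ by
$$
\begin{array}{c|ccccc}
k&2&3&4&5\le k\le12&k\ge13\\ \hline
\alpha(k)&-1&-3/4&0&3k-16&7k-64\\
\beta(k)&2&21/8&6&5k-16&7k-64
\end{array}
$$
and put $\gamma(k,1)=\alpha(k)$, and $\gamma(k,\ell)=\ell\beta(k)$ for
$\ell\ge2$. Thus $\gamma$ is negative only when $\ell=1$ and $k\le5$. The next
result says that all other clusters must be paid for by clusters of this kind
or by the genus.

\begin{theorem}
\label{thm:tang}
Every configuration $\bz$ satisfies
\begin{equation}
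\label{eq:tang}
\sum_\bz\bigl(\gamma(k,\ell)-7\ell\theta\bigr)\le4(n-8)\chi .
\end{equation}
\end{theorem}

\begin{proof}
If there are no clusters, there is nothing to prove. So we may assume that
$H>0$. Let $F$ be a fibre of $X$ and put $D=\frac14\sum_i\sigma_i$. The
numerical class $\xi=\sigma_i-h_iF$ does not depend on $i$, and we have
$\xi^2=0$, $\xi\cdot F=1$ and $K_X\equiv-2\xi+\chi F$. Hence
\begin{equation}
\label{eq:square}
16(K_X+D)^2=2(n-8)H+8(n-8)\chi .
\end{equation}
The integral of $1-\mult_xD$ with respect to the Euler characteristic is
\begin{equation}
\label{eq:naive}
\etop(X)-\frac14\sum_i\etop(\sigma_i)=\frac{(n-8)\chi}4 .
\end{equation}

We now modify $(X,D)$ to a log canonical pair $(Y,\Delta)$. To each point, in
$X$ or infinitely near, we charge a \emph{cost}. This is $16$ times the
decrease that it causes in the square of the log canonical divisor, plus $48$
times its contribution to the difference between $\eorb(Y,\Delta)$
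and~\eqref{eq:naive}. Below, $k$ is the number of sections through the point
under discussion.

\emph{Step 1.} Blow up, successively, all points with $k\ge13$, and do not add
the exceptional curves to the boundary. Each blow-up lowers the square by
$(k/4-1)^2$ and raises the Euler characteristic by one. Its cost is
$(k-4)^2+48$.

\emph{Step 2.} On the resulting surface, let $x$ be a point lying on $k\ge2$
strict transforms of sections. Then $k\le12$. There are two cases.

(a) Suppose that $k\le8$ and that every point infinitely near to $x$, other
than $x$, lies on at most four sections. We leave $x$ alone. The pair is log
canonical at $x$: after one blow-up the exceptional curve has coefficient
$k/4-1\le1$ in the crepant pull-back, and Lemma~\ref{lem:local}(3) applies. By
Lemma~\ref{lem:local}(1), the cost of $x$ is
$$
48\bigl(e(x)-(1-k/4)\bigr)\le3k^2/4 .
$$
By Lemma~\ref{lem:local}(2), it is $0$ if $k=2$ and the two branches are
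tangent.

(b) Otherwise $k\ge5$. Blow up $x$ and all points infinitely near to it which
lie on at least five sections, and add all these exceptional curves to the
boundary with coefficient $1$. The sections are smooth, so each of them meets
this exceptional divisor transversally at a smooth point. By
Lemma~\ref{lem:local}(3), the new pair is log canonical along the exceptional
divisor and has local numbers at most $0$ there. At the crossings of two
exceptional curves the same follows from Lemma~\ref{lem:local}(1). Thus the
value $1-k/4$ at $x$ is replaced by a contribution that is at most $0$. The
first blow-up lowers the square by $(k/4-2)^2$, so the cost of $x$ is at most
$$
(k-8)^2+48(k/4-1)=k^2-4k+16 .
$$
Each later centre lies on exactly one exceptional curve in the boundary. If it
lies on $k'$ sections, then its cost is $16(k'/4-1)^2=(k'-4)^2$.

All other points have cost zero. This defines the log canonical pair
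$(Y,\Delta)$ and a morphism $\rho:Y\to X$.

Next we check effectivity. The divisor $M=K_X+\frac2n\sum_i\sigma_i$ has
degree zero on the fibres. It is therefore $\Q$-linearly equivalent to the
pull-back of a $\Q$-divisor on $\Gamma$, whose degree is $\chi+2H/n>0$. So a
multiple of $M$ is effective. For a centre $y$ lying on $k_y$ sections, let
$E_y$ be the total transform on $Y$ of its exceptional curve, and let
$\widetilde\sigma_i$ be the strict transform of $\sigma_i$. Then
$$
K_Y+\frac14\sum_i\widetilde\sigma_i
=\rho^*M+\Bigl(\frac14-\frac2n\Bigr)\sum_i\widetilde\sigma_i
+\sum_y\Bigl(1-\frac{2k_y}n\Bigr)E_y .
$$
As $n\ge8$ and $k_y\le n/2$, a multiple of $K_Y+\Delta$ is effective.

Lemma~\ref{lem:Langer}, with~\eqref{eq:square} and~\eqref{eq:naive}, now gives
$$
2(n-8)H-(\text{total cost})\le4(n-8)\chi .
$$
By~\eqref{eq:H} we have
$2(n-8)H=\sum_\bz\bigl(\ell k(k-1)-7\ell\theta\bigr)$. It remains to show that
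$\ell k(k-1)-Q\ge\gamma(k,\ell)$ for each cluster, where $Q$ is the sum of the
costs of its $\ell$ points.

If $k\ge13$, then $\ell k(k-1)-Q=\ell(7k-64)$. If $k\le12$, only the first
point of the cluster can play the role of $x$ in Step~2. For $5\le k\le12$,
both $3k^2/4$ and $(k-4)^2$ are at most $k^2-4k+16$, so
$$
\ell k(k-1)-Q\ge(3k-16)+(\ell-1)(7k-16)\ge\gamma(k,\ell).
$$
For $k\le4$ we have $Q\le3k^2/4$, and $Q=0$ if $k=2$ and $\ell\ge2$. This
gives the remaining values of $\gamma$.
\end{proof}

\section{The Number of Common Clusters}
\label{sec:common}

Let $\bz$ and $\bw$ be two configurations. We call $p\in\Gamma$ a
\emph{diagonal point} if there is no odd cluster at $p$, and the fibres of the
two models over $p$ can be identified so that, for every $i$, the two $i$-th
sections pass through the same point.

\begin{theorem}
\label{thm:common}
Suppose that $\bz$ and $\bw$ have the same odd clusters at every point of
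$\Gamma$, and that no non-zero form of bidegree $(m-1,1)$ over $\LL$ vanishes
at all the points $(z_i,w_i)\in\PP^1\times\PP^1$. If there are at least $r$
diagonal points, then
\begin{equation}
\label{eq:common}
\sum_\bz\Bigl((2\eps-\ell)\fl{k/2}+\frac{\ell\theta}2\Bigr)
-\sum_\bw\ell\theta+(n-2)r\le0 .
\end{equation}
\end{theorem}

\begin{proof}
The two models are the bundles of lines in vector bundles $\cE$ and $\cE'$ of
rank two. The sections correspond to line subbundles $\cL_i\subset\cE$ and
$\cL_i'\subset\cE'$. We have $h_i=\frac12\deg\cE-\deg\cL_i$, and similarly for
$h_i'$. Consider the natural map of bundles of rank $n$,
$$
\bigoplus_{i=1}^n\cL_i^{\otimes(m-1)}\otimes\cL_i'\longrightarrow
\Sym^{m-1}\cE\otimes\cE' .
$$
By hypothesis its determinant $\Phi$ is non-zero. Comparing degrees, we get
\begin{equation}
\label{eq:total}
\sum_{p\in\Gamma}\ord_p\Phi=(m-1)H+H' .
\end{equation}

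Fix $p$. Choose local bases of $\cE$ and $\cE'$ in which $\cL_i$ and $\cL_i'$
are generated by $(1,Z_i)$ and $(1,W_i)$, with $Z_i,W_i\in\cO_p$. Then
$\ord_p(Z_i-Z_j)=e_{ij}(p)$ and $\ord_p(W_i-W_j)=e'_{ij}(p)$. Up to a unit,
$\Phi$ is the determinant of the monomials $Z^aW^b$, with $0\le a<m$ and
$b\in\{0,1\}$, evaluated at the points $(Z_i,W_i)$. Every odd cluster of $\bz$
is a cluster of $\bw$. So Lemma~\ref{lem:det} applies to the clusters of $\bz$
at $p$, and gives
\begin{equation}
\label{eq:localorder}
\ord_p\Phi\ge\sum_C\Bigl(\ell\fl{(k-1)^2/4}+\eps\fl{k/2}\Bigr).
\end{equation}

If $p$ is diagonal, we may choose the bases so that $W_i=Z_i+\pi U_i$, where
$\pi$ is a uniformiser and $U_i\in\cO_p$. Column operations replace $Z^aW$ by
$\pi Z^aU$ for $0\le a\le m-2$, while $Z^{m-1}W=Z^m+\pi Z^{m-1}U$. We extract
the factor $\pi^{m-1}$ and apply Lemma~\ref{lem:det} to the points
$(Z_i,U_i)$, which is allowed because $\eps=0$ for all clusters at $p$. Thus
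we may add $m-1$ to the right-hand side of~\eqref{eq:localorder}.

Finally, $\fl{(k-1)^2/4}=k(k-1)/4-\frac12\fl{k/2}$, and
$\sum_\bz\ell k(k-1)/4=(m-\frac12)H$ by~\eqref{eq:H}. Summing over $p$ and
using~\eqref{eq:total}, we obtain
$$
\sum_\bz(2\eps-\ell)\fl{k/2}+(n-2)r\le2H'-H .
$$
By~\eqref{eq:H}, this is~\eqref{eq:common}.
\end{proof}

\section{The Size of Distance Sets}
\label{sec:size}

\subsection{Reduction to two configurations}
\label{sec:reduction}
Assume that $g\ge1$, and let $S$ be a $\K$-distance set in general position
with at least three points. We use isotropic coordinates. Applying a
similarity which divides all distances by one of them, we may assume that $S$
contains $(0,0)$ and $(1,1)$. Then $S$ is constant if and only if
$S\subseteq\C^2$.

The distances to these two points show that $zw$ and $z+w$ lie in $\K$ for
every $(z,w)\in S$. If $(z',w')\in S$ too, then $zw'+z'w\in\K$, and hence
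$(z-w)(z'-w')\in\K$. Since $S$ is not collinear, there is therefore
$\delta\in\K^*$ such that $z-w\in\K\sqrt\delta$ for all points of $S$. All
coordinates lie in
$$
\LL=\K(\sqrt\delta)=\C(\Gamma).
$$
If $\LL\ne\K$, then $w=\tau(z)$, where $\tau$ is the non-trivial automorphism
of $\LL/\K$. In that case we denote by $r$ the number of ramification points
of $\Gamma\to B$, so that
\begin{equation}
\label{eq:Hurwitz}
\chi=4(g-1)+r .
\end{equation}
Note that $r$ is not bounded in terms of $g$ a priori.

Put $S^+=S\cup\{(\infty,\infty)\}\subseteq\PP^1(\LL)^2$. Distinct points of
$S^+$ have distinct $z$-coordinates and distinct $w$-coordinates. General
position means that no four points of $S^+$ lie on a curve of bidegree
$(1,1)$. Hence any four points of $S^+$ satisfy
\begin{equation}
\label{eq:hyp}
\lambda_\bz\ne\lambda_\bw\qquad\text{and}\qquad
\lambda_\bz\lambda_\bw\in(\K^*)^2 .
\end{equation}
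If $\LL\ne\K$, then $\lambda_\bz$ and $\lambda_\bw=\tau(\lambda_\bz)$ are
distinct maps $\Gamma\to\PP^1$ which agree at every ramification point. The
number of points at which two distinct maps agree is at most the sum of their
degrees, so
\begin{equation}
\label{eq:r}
r\le2\deg\lambda_\bz .
\end{equation}

\begin{lemma}
\label{lem:subset}
Let $m\ge4$ and $|S|>(m-1)^2$. After possibly interchanging $z$ and $w$, any
four points of $S^+$ are contained in a set $T\subseteq S^+$ of $2m$ points on
which no non-zero form of bidegree $(m-1,1)$ vanishes identically.
\end{lemma}

\begin{proof}
Suppose that $S^+$ lies both on a curve of bidegree $(m-1,1)$ and on a curve
of bidegree $(1,m-1)$. The first consists of an irreducible curve of bidegree
$(a,1)$ and $m-1-a$ fibres of $z$. The second consists of an irreducible curve
of bidegree $(1,b)$ and $m-1-b$ fibres of $w$. Here $0\le a,b\le m-1$, and
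each fibre contains at most one point of $S^+$. If the two irreducible curves
coincide, then $a=b=1$ and $|S^+|\le3+(m-2)$. Otherwise they meet in at most
$ab+1$ points, and
$$
|S^+|\le ab+1+(m-1-a)+(m-1-b)\le(m-1)^2+1 .
$$
Both bounds contradict the hypothesis.

So we may assume that evaluations at the points of $S^+$ span the dual of the
$2m$-dimensional space of forms of bidegree $(m-1,1)$. Any four of these
evaluations are independent, since their $z$-coordinates are distinct and
$m\ge4$. We extend them to a basis.
\end{proof}

A set $T$ as in Lemma~\ref{lem:subset} gives two configurations $\bz$ and
$\bw$. We fix balanced models for them, and if $\LL\ne\K$ we take the second
model to be the conjugate of the first. By~\eqref{eq:hyp} and
Lemma~\ref{lem:parity}, the two configurations have the same odd clusters at
every point. Put
$$
\Psi=\sum_\bz\ell k+\sum_\bw\ell k .
$$

\subsection{The main estimate}

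\begin{proposition}
\label{prop:main}
If $n=2m\ge202$, then $\Psi\le1920\,n(g-1)$.
\end{proposition}

\begin{proof}
For $2\le k\le m$, write $f=\fl{k/2}$ and $\eta=\theta(k)(1-k/n)^2$, and define
\begin{align*}
F_1&=20\alpha+22f-122\theta, & F_2&=20\beta-36f-122\theta,\\
F_3&=10\alpha+14f-106\theta, & F_4&=10\beta-106\theta,\\
F_5&=20\alpha+30f-155\theta-200\eta, & F_6&=20\beta-30f-155\theta-200\eta .
\end{align*}
We first check that
\begin{equation}
\label{eq:F}
F_j(k)\ge k/3,\qquad j=1,\ldots,6 .
\end{equation}
We have $\theta\le\min\{k(k-1)/200,\,k/2\}$. Since $\theta\le k^2/n$ and
$x(1-x)^2\le4/27$ on $[0,1]$, we also have $\eta\le\min\{\theta,\,3k/20\}$.

For $k\le101$, replace $\theta$ by $k(k-1)/200$. Replace $\eta$ by the same
quantity if $k\le31$, and by $3k/20$ if $k\ge31$; the two agree at $k=31$. For
$k\ge5$, replace $f$ by $(k-1)/2$ in $F_1,F_3,F_5$ and by $k/2$ in $F_2,F_6$.
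The resulting lower bounds are concave on each of the intervals $[5,12]$,
$[13,31]$ and $[31,101]$, so it suffices to test the values of $k$ in
Table~\ref{tab:F}. The blank entries are not needed, because for $k\ge13$ we
have $\alpha=\beta$, and thus $F_1\ge F_2$, $F_3\ge F_4$ and $F_5\ge F_6$. For
$k\ge101$, the bounds $\theta\le k/2$ and $\eta\le3k/20$ give
$$
F_2\ge61k-1280,\qquad F_4\ge17k-640,\qquad F_6\ge17.5k-1280 .
$$
This proves~\eqref{eq:F}.

\begin{table}[ht]
\centering
\caption{Lower bounds for $F_j(k)$}
\label{tab:F}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$k$   & 2    & 3   & 4  & 5   & 12  & 13  & 31   & 101  \\ \hline
$F_1$ & 0.78 & 3.3 & 36 & 11  & 440 &     &      &      \\
$F_2$ & 2.7  & 12  & 40 & 77  & 583 & 210 & 1934 & 4881 \\
$F_3$ & 2.9  & 3.3 & 21 & 7.4 & 207 &     &      &      \\
$F_4$ & 18   & 23  & 53 & 79  & 370 & 187 & 1037 & 1077 \\
$F_5$ & 6.4  & 4.3 & 38 & 4.5 & 330 &     &      &      \\
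$F_6$ & 6.4  & 11  & 38 & 69  & 465 & 68  & 944  & 487  \\ \hline
\end{tabular}
\end{table}

\emph{Case 1: $\LL=\K$.} Add $20$ times~\eqref{eq:tang} for $\bz$, $10$
times~\eqref{eq:tang} for $\bw$, and $36$ times~\eqref{eq:common} with $r=0$.
The odd clusters of $\bz$ and $\bw$ are the same, so we can write
$$
72\sum_\bz\eps f=58\sum_\bz\eps f+14\sum_\bw\eps f .
$$
A cluster of $\bz$ now contributes $F_1$ to the left-hand side if $\ell=1$,
and at least $\ell F_2$ if $\ell\ge2$. A cluster of $\bw$ contributes $F_3$ if
$\ell=1$, and at least $\ell F_4$ if $\ell\ge2$. By~\eqref{eq:F},
$$
\Psi/3\le120(n-8)\chi\le240\,n(g-1).
$$

\emph{Case 2: $\LL\ne\K$.} The involution $\tau$ carries the clusters of $\bz$
to those of $\bw$, so the sums $\sum_\bz$ and $\sum_\bw$ coincide. Let $p$ be
a ramification point. Then $\ord_p\lambda_\bz=\ord_p\lambda_\bw$, and
by~\eqref{eq:hyp} their sum is divisible by $4$. Hence there is no odd cluster
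at $p$, by Lemma~\ref{lem:parity}. Since $\tau$ fixes $p$ and the models are
conjugate, $p$ is a diagonal point. Theorem~\ref{thm:common} gives
\begin{equation}
\label{eq:twisted}
\sum_\bz\Bigl((2\eps-\ell)f-\frac{\ell\theta}2\Bigr)+(n-2)r\le0 .
\end{equation}

Next we average~\eqref{eq:r} over all ordered quadruples $(a,b,c,d)$ of
distinct indices. The degree of $\lambda_\bz$ is its number of zeros. A
cluster contributes positively to~\eqref{eq:cross} only if it meets the
quadruple in exactly $\{a,b\}$ or exactly $\{c,d\}$. The proportion of such
quadruples is
$$
\frac{2k(k-1)(n-k)(n-k-1)}{n(n-1)(n-2)(n-3)}\le\frac{2\eta}{n-5}.
$$
Therefore
\begin{equation}
\label{eq:average}
(n-5)r-4\sum_\bz\ell\eta\le0 .
\end{equation}

Add $20$ times~\eqref{eq:tang}, $30$ times~\eqref{eq:twisted} and $50$
times~\eqref{eq:average}. A cluster contributes $F_5$ if $\ell=1$, and at
least $\ell F_6$ if $\ell\ge2$. By~\eqref{eq:F} and~\eqref{eq:Hurwitz},
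$$
\Psi/6+(80n-310)r\le80(n-8)\bigl(4(g-1)+r\bigr).
$$
The coefficient of $r$ is larger on the left, so $\Psi\le1920\,n(g-1)$.
\end{proof}

\subsection{Explicit bounds}

\begin{theorem}
\label{thm:small}
Let $S$ be a $\K$-distance set in general position with $|S|>10^4$.
\begin{enumerate}
\item If $g\le1$, then $S$ is constant.
\item If $g\ge1$, then for all distinct $P,Q,R\in S$ the function
$d(P,Q)/d(P,R)$ on $B$ has degree at most $10^5(g-1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The field $\C(t)$ has a quadratic extension of genus one, and passing to it
affects neither the hypotheses nor the conclusion of (1). So we may assume
that $g\ge1$.

Apply Lemma~\ref{lem:subset} with $m=101$ to the points $P,Q,(\infty,\infty),R$.
The cross-ratios of this quadruple are
$$
\lambda_\bz=\frac{z_P-z_Q}{z_P-z_R}\qquad\text{and}\qquad
\lambda_\bw=\frac{w_P-w_Q}{w_P-w_R}.
$$
By~\eqref{eq:deg} and Proposition~\ref{prop:main},
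$$
\deg\lambda_\bz+\deg\lambda_\bw\le\Psi/2\le960\cdot202\,(g-1)
\le2\cdot10^5(g-1).
$$
If $g=1$, all these ratios are constant, and so is $S$. Part (2) follows from
$\lambda_\bz\lambda_\bw=d(P,Q)^2/d(P,R)^2$, as the degree of an element of
$\K$ on $B$ is at most its degree on $\Gamma$.
\end{proof}

\subsection{Arbitrary genus}

\begin{theorem}
\label{thm:genus}
If $g\ge2$, then every non-constant $\K$-distance set $S$ in general position
satisfies $|S|\ll g^6$.
\end{theorem}

\begin{proof}
Put $G=1920g$ and $n=2m=16G^3$, and suppose that $|S|>(m-1)^2$. Since $S$ is
not constant, some four points of $S^+$ have a non-constant cross-ratio in $z$
or in $w$. Choose $T$ containing them as in Lemma~\ref{lem:subset}. By
Proposition~\ref{prop:main}, we have $\Psi\le Gn$.

We claim that every cluster has at most $\Psi^{1/2}$ elements. Given a cluster
$C_0$, say of $\bz$, choose signs $s_i=\pm1$ with sum zero and with $s_i=1$ on
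$C_0$. This is possible because $|C_0|\le m$. By~\eqref{eq:eij}
and~\eqref{eq:H},
$$
\sum_\bz\ell\Bigl(\Bigl(\sum_{i\in C}s_i\Bigr)^2-k\Bigr)
=\sum_{i\ne j}s_is_j(h_i+h_j)=-2H\le0,
$$
which proves the claim. As $\theta\le k^2/n$, it follows that
$$
2H+2H'\le\Psi^{3/2}/n\le G^{3/2}n^{1/2}=n/4 .
$$

The numbers $2h_i$ are integers, and $h_i+h_j\ge0$ for $i\ne j$. If one of
them were negative, we would have $2H\ge n-2$. So all $h_i$, and likewise all
$h_i'$, are non-negative, and the set $U=\{i:h_i=h_i'=0\}$ has at least $3n/4$
elements. In both models, the sections indexed by $U$ are pairwise disjoint.
Three disjoint sections trivialise a $\PP^1$-bundle. Thus, after M\"obius
transformations over $\LL$ in each coordinate, both models are
$\PP^1\times\Gamma$, and $(z_i,w_i)\in\PP^1(\C)^2$ for $i\in U$. If
$\LL\ne\K$, then~\eqref{eq:r} applied to four of these points gives $r=0$. So
in either case $\chi\le4g$.

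By the choice of $T$, some point $(z_j,w_j)$ is not constant. The rest of the
argument is symmetric in the two coordinates, so we may assume that
$d=\deg z_j\ge\deg w_j$. Then $d\ge1$. A cluster contains at most one element
of $U$, and so
$$
d|U|=\sum_{i\in U}\sigma_i\cdot\sigma_j\le\Psi\le Gn .
$$
Hence $d\le2G$. By the Riemann--Hurwitz formula, $z_j$ has at most
$2d+\chi<|U|-3$ critical values.

Choose three indices $i\in U$ for which $z_i$ is not a critical value of
$z_j$, and let $\mu$ be the complex M\"obius transformation with
$\mu(z_i)=w_i$ for these indices. If $z_j(p)=z_i$ for one of them, then
$e_{ij}(p)=1$. The odd clusters of $\bz$ and $\bw$ coincide, so $e'_{ij}(p)$
is odd, and thus $w_j(p)=w_i$. Therefore $\mu\circ z_j$ and $w_j$ agree at
$3d>\deg z_j+\deg w_j$ points, and they are equal. This gives a quadruple with
$\lambda_\bz=\lambda_\bw$, contrary to~\eqref{eq:hyp}.
\end{proof}

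We can now answer the analogue of Ulam's question, in a uniform form.

\begin{corollary}
\label{cor:Ulam}
Every non-constant $\K$-distance set $S$ is contained in a union of
$O((g+1)^{18})$ lines and circles. In particular, $S$ is not Zariski dense.
\end{corollary}

\begin{proof}
We may assume that $S$ is not collinear. Then $S$ contains a non-collinear
triple which is not constant. Indeed, suppose otherwise, and move one
non-collinear triple into $\C^2$. Any other point of $S$ forms a non-collinear,
hence constant, triple with two of these three points, and so it lies in
$\C^2$ as well. This is impossible.

Extend a non-constant non-collinear triple to a maximal subset $S_0\subseteq S$
in general position. By Theorems~\ref{thm:small} and~\ref{thm:genus}, we have
$|S_0|\ll(g+1)^6$. By maximality, every point of $S$ lies on a line through
two points of $S_0$ or on a circle through three of them.
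\end{proof}

\subsection{Parametric families}
Let $V_N$ be the variety of tuples $(d_{ij})_{1\le i<j\le N}$, with all
$d_{ij}\ne0$ and $d_{12}=1$, which are the mutual distances of $N$ points of
the plane in general position. It is a quasi-affine variety over $\Q$, because
planarity, collinearity and concyclicity are expressed by the Cayley--Menger
and Ptolemy determinants in the $d_{ij}^2$. After scaling, every $N$-point
solution of Erd\H{o}s's problem gives a point of $V_N(\Q)$, and this point
determines the solution up to similarity and reflection.

\begin{corollary}
\label{cor:families}
Let $N>10^4$. Then every rational map to $V_N$ from a complex projective space
or from a complex abelian variety is constant. Every irreducible curve in
$V_N$ has geometric genus at least two, and has only finitely many points over
any number field.
\end{corollary}

\begin{proof}
A non-constant rational map $B\dashrightarrow V_N$ gives a non-constant
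$\K$-distance set of $N$ points in general position. By
Theorem~\ref{thm:small}(1), this forces $g\ge2$. The assertions about curves
follow, using Faltings's theorem~\cite{Fa}. For projective spaces, restrict
the map to a general line.

Let $A\dashrightarrow V_N$ be a non-constant rational map from an abelian
variety. Some ratio $d_{ij}/d_{ij'}$ pulls back to a non-constant function
$\varphi$ on $A$; let $D$ be its divisor of poles. Fix a smooth complete
intersection curve $B$ of very ample divisors in $A$, taking $B=A$ if
$\dim A=1$. For an integer $s\ge1$ and a general $a\in A$, the image of $B$
under $x\mapsto sx+a$ avoids the indeterminacy locus of $\varphi$ and meets
the domain of the map to $V_N$. The pull-back of $\varphi$ to $B$ then has
degree $s^2(B\cdot D)\ge s^2$. For large $s$ this contradicts
Theorem~\ref{thm:small}(2).
\end{proof}

\section{Open Questions}

The bounds in~\eqref{eq:intro} are surely far from the truth, and we close
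with three questions.

\begin{question}
What is the largest $N$ for which $V_N$ contains a rational or an elliptic
curve?
\end{question}

Our main estimate needs only $202$ points. The passage from $202$ to $10^4$
occurs in Lemma~\ref{lem:subset}, so this is a natural place to look for an
improvement.

\begin{question}
Can the bound in Theorem~\ref{thm:genus} be replaced by $O(\log g)$?
\end{question}

This order would be optimal. Adjoining to $\C(t)$ the distances from $N$ fixed
points to a point moving on a general line gives a field of genus $2^{O(N)}$.

\begin{question}
Does Theorem~\ref{thm:small}\textup{(1)} hold, with some absolute constant,
over $\overline{\mathbb F}_p(t)$ for all odd primes $p$?
\end{question}

The proof of Theorem~\ref{thm:common} carries over to this setting, but that
of Theorem~\ref{thm:tang} depends on characteristic zero.

\end{document}
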